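\documentclass[reprint,10pt,aps,prx]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\logit}{logit}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Minimal heat of bit erasure in stochastic dynamic random access memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erasing a bit in a real memory cell costs far more than Landauer's bound. How much of the excess is unavoidable has so far been explored by numerical optimization and by the study of particular protocols. Here we determine it for a stochastic model of dynamic random access memory with large capacitance $C$. We prove a lower bound on the heat that holds for all bitline and wordline protocols, of any duration and speed, and we construct protocols that attain it to leading order in $C$. At every supply voltage $V_\mathrm{d}$ the minimum lies below the cost $CV_\mathrm{d}^2/8$ of the protocol used in recent experiments. At large $V_\mathrm{d}$ it grows only as $\tfrac12CV_\mathrm{d}V_\mathrm{T}\ln(V_\mathrm{d}/V_\mathrm{T})$, where $V_\mathrm{T}$ is the thermal voltage. In this regime we also find the optimal tradeoff between heat and operation time, down to the speed limit of the cell. The long-time bound extends to every access device whose hopping rates are monotone in the stored charge.
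\end{abstract}

\maketitle

\section{Introduction}

Resetting a memory is the elementary irreversible step of computation, and Landauer's $k_\mathrm{B}T\ln2$ is the standard against which its cost is measured \cite{landauer}. The finite-time cost is well understood when the energy landscape can be shaped at will \cite{proesmans}. A memory cell offers much less freedom, since it is operated through two voltages. Limited control is known to force extra dissipation \cite{kw1}, in an amount that depends on the available rates as well as on the available energies \cite{kw2}. The limit for a given circuit must therefore be worked out from its kinetics.

Thermodynamically consistent circuit models make this question precise \cite{gao,freitas}. They have yielded bounds on the cost of writing onto a capacitor whose initial state is known \cite{vanbrandt}, and numerically optimized erasure protocols for static random access memory (SRAM) \cite{basile,chen}. For dynamic random access memory (DRAM), Chen and Limmer optimized both control voltages with a mean field surrogate \cite{chen}. They found slow operation to be best, with a heat that grows as $V_\mathrm{d}^2$ and a reported long-time value of $CV_\mathrm{d}^2/4$. Shimizu \textit{et al.} measured and analyzed a protocol that first relaxes the cell with the bitline midway between the logical levels and then ramps the bitline slowly \cite{shimizu1,shimizu2}. At large capacitance its heat is $CV_\mathrm{d}^2/8$. None of these DRAM protocols was proved optimal. Work on adiabatic logic suggests room for improvement, because a node in an unknown state can be reset through a diode or threshold device at a cost set by the voltage drop of that device \cite{koller,dickinson}.

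In this study, we find the minimal heat for the DRAM model of Ref.~\cite{chen}. The access transistor can itself serve as a rectifier, and the optimal protocol uses it as one. The heat per stored carrier then grows logarithmically with $V_\mathrm{d}$ rather than linearly. Our main technical result is that no protocol does better. It is proved for the full master equation, and it covers driving that is fast compared with the relaxation of the transistor. All results are analytical, with proofs in the appendices.

\section{Circuit model and control problem}

\subsection{Stochastic circuit model}

The cell consists of a bitline electrode, a single-level access transistor with occupancy $n\in\{0,1\}$, and a capacitor holding $m\in\mathbb{Z}$ carriers \cite{chen}. We measure energy in $k_\mathrm{B}T$, voltage in $V_\mathrm{T}=k_\mathrm{B}T/q$, and time in the residence time $\tau_\mathrm{t}=1/\Gamma$. The parameters are
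\begin{equation}
c=CV_\mathrm{T}/q,\qquad v=V_\mathrm{d}/V_\mathrm{T},\qquad N=cv .
\end{equation}
We take $c\ge10$ and take $N$, the number of carriers that represents a logical 1, to be a positive integer. The output voltage is $m/c$.

The controls are the bitline voltage $u_\mathrm{b}(t)$ and the wordline voltage $a(t)$. Signs are chosen so that the chemical potential of a reservoir equals its voltage. The level has energy $E_\mathrm{A}=u_\mathrm{b}-a$, so it is resonant with the bitline at $a=0$. With $M=m+n$, the energy of the cell including the bitline term is
\begin{equation}
\mathcal{E}=\frac{m^2}{2c}+nE_\mathrm{A}-u_\mathrm{b}M .
\end{equation}
Let $f(x)=1/(1+e^{-x})$, with inverse $\logit$. Each reservoir fills the level at rate $f(x)$ and empties it at rate $1-f(x)$, where
\begin{equation}\label{eq:rates}
x=\begin{cases}
a & \text{bitline, $m$ fixed},\\
(M-\tfrac12)/c-E_\mathrm{A} & \text{capacitor, $M$ fixed}.
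\end{cases}
\end{equation}
These are Fermi-Dirac rates with the midpoint rule for the capacitor. Filling the level releases heat $x$, and emptying it releases $-x$.

The logical 0 starts either at $m=0$ or in equilibrium with $u_\mathrm{b}=0$. The logical 1 starts in the same distribution shifted by $N$ carriers. The two bits are equally likely.

\subsection{Thermodynamic characteristics and optimization}

A protocol is any pair of bounded, piecewise continuous functions $u_\mathrm{b}(t)$, $a(t)$ on $[0,\tau]$. The same protocol is applied to both bits. A jump of the controls releases no heat, so any protocol can be made cyclic by adding a jump at each end. We minimize the heat $\av{Q}$ released in the cell, averaged over the noise and the initial bit. Reference~\cite{chen} restricts the controls to
\begin{equation}\label{eq:range}
0\le u_\mathrm{b}\le v,\qquad -3v\le a\le v ,
\end{equation}
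and we say explicitly when we impose this range.

We use two notions of success. At long times we call an erasure \emph{complete} if $\av{M^2}\le2c$ at the final time for each initial bit. This is about twice the thermal value, so the cell has returned to an ordinary logical 0. At finite times we follow Ref.~\cite{chen} and define the error $\epsilon$ as the probability that the final output exceeds a threshold $\rho v$, with $0<\rho<1$.

\section{Dynamic random access memory}

\subsection{Cost of merging the two bits}

To see where the heat comes from, consider two copies of the cell under one protocol, one for each initial bit. At large $c$ their voltages $u_0<u_1$ follow mean field equations (Appendix~\ref{app:mf}). Erasure must close the gap $\Delta=u_1-u_0$. We write
\begin{equation}
b=f(a),\qquad p_\pm=f(\xi\pm\Delta/2),
\end{equation}
where $\xi=(u_0+u_1)/2-E_\mathrm{A}$, and define
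\begin{equation}
j=p_+-p_-,\quad
\sigma=\sum_\pm(b-p_\pm)(\logit b-\logit p_\pm).
\end{equation}
The gap closes at $j/2$ carriers per unit time, and the bit-averaged heat is released at rate $\sigma/4$. Removing one carrier from the gap thus costs $\sigma/2j$ and takes a time $2/j$. This motivates the function
\begin{equation}\label{eq:glambda}
g_\lambda(\Delta)=\inf_{b,\xi}\frac{\sigma+\lambda}{j},
\end{equation}
in which $\lambda\ge0$ puts a price on time.

For $\lambda=0$ the infimum has a closed form (Appendix~\ref{app:static}). With $W$ the Lambert function,
\begin{equation}\label{eq:g}
\begin{gathered}
g(\Delta)\equiv g_0(\Delta)=\frac\Delta2-\frac{(z-1)^2}{z}\coth\frac\Delta2,\\
z=W\!\left(e\cosh\frac\Delta2\right).
\end{gathered}
\end{equation}
It is approached with the transistor below threshold, $a\to-\infty$, and the bitline held a distance
\begin{equation}\label{eq:delta}
\delta^*(\Delta)=1+\Delta/2-z
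\end{equation}
below the upper copy. The function $g$ is increasing and obeys $0<g(\Delta)<\Delta/2$.

The mechanism is simple. Below threshold, a bitline placed $\delta$ under the upper copy drains that copy at a cost $\delta$ per carrier. It also charges the lower copy at a cost near $\Delta$ per carrier, but more slowly by a factor of about $e^{-\delta}$. The total $\delta+\Delta e^{-\delta}$ is smallest at $\delta=\ln\Delta$. An ohmic element has no such asymmetry and can do no better than $\Delta/2$, with the bitline at the midpoint.

\subsection{A bound for all protocols}

This reasoning ignores fluctuations and assumes that the level is in its steady state. A controller could try to exploit either assumption, for example by pumping the level rapidly. Our first result limits what can be gained in this way. The two copies can be run with common noise so that the charge gap $G=M^1-M^0$ starts at $N$, never increases, and stays nonnegative (Appendix~\ref{app:bound}). Let $G_\tau$ be its final value. Let $S$ be the Shannon entropy of the final state given the initial bit.

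\textbf{Result 1.} \emph{For every protocol and every $\lambda\ge0$,}
\begin{multline}\label{eq:main}
\av{Q}\ge\frac12\Av{\sum_{G=G_\tau+1}^{N}g_\lambda(G/c)}-\frac{\lambda\tau}{4}\\
-S-4v-5\ln N-5 .
\end{multline}

No restriction is placed on the range or speed of the controls. For $\lambda=0$ the duration drops out, so the bound also holds for arbitrarily slow operation.

\subsection{Long operation times}

The relevant heat per unit capacitance is
\begin{equation}
\Phi(v)=\frac12\int_0^v g(\Delta)\,d\Delta .
\end{equation}

\textbf{Result 2.} \emph{Every complete erasure satisfies}
\begin{equation}\label{eq:complete}
\av{Q}\ge c\,\Phi(v)-4v-5\ln N-\tfrac12\ln c-10 .
\end{equation}
\emph{The infimum $Q_{\min}$ over complete erasures obeys}
\begin{equation}\label{eq:limit}
\lim_{c\to\infty}Q_{\min}/c=\Phi(v).
\end{equation}
\emph{If the controls are confined to the range \eqref{eq:range}, the limit points of $Q_{\min}/c$ lie between $\Phi(v)$ and $(1+e^{-5v/2})\Phi(v)$.}

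The proof is in Appendix~\ref{app:long}. The protocol holds the wordline at a constant negative value. The bitline starts at $v-\delta^*(v)$ and follows $u_1-\delta^*(\Delta)$ along the precomputed mean field trajectory until the copies have merged. It then lowers them slowly to zero. No measurement of the cell is involved.

Because $g<\Delta/2$, we have $\Phi(v)<v^2/8$ for all $v>0$. The protocol of Refs.~\cite{shimizu1,shimizu2} is therefore not optimal at large capacitance. It is nearly so for small signals, where $\Phi=v^2/8-v^4/1024+O(v^6)$. For large signals the scaling changes, and in physical units
\begin{equation}\label{eq:scaling}
Q_{\min}\simeq\frac12CV_\mathrm{d}V_\mathrm{T}\ln\frac{V_\mathrm{d}}{V_\mathrm{T}}
=\frac N2k_\mathrm{B}T\ln\frac{V_\mathrm{d}}{V_\mathrm{T}} .
\end{equation}
For all $v\ge1$ one also has $\Phi(v)\le\frac12v\ln v+\frac18$. At $v=40$, a supply of about one volt, this gives $\Phi<74$. The values $CV_\mathrm{d}^2/8$ and $CV_\mathrm{d}^2/4$ correspond to $200$ and $400$.

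\subsection{Finite operation times}

The mean current through the level is at most $1/2$. Reaching the threshold from the logical 1 therefore takes at least
\begin{equation}
\tau_0=2N(1-\rho).
\end{equation}

\textbf{Result 3.} \emph{Fix $\rho$ and $s=\tau/\tau_0$. Consider protocols in the range \eqref{eq:range}, one for each $c$, with $\epsilon\to0$ as $c\to\infty$. None exist if $s<1$. If $s>1$, the least limiting heat per carrier is}
\begin{equation}\label{eq:finite}
\frac{\av{Q}}{N}=\frac{1-\rho}{2}\ln\frac{v}{1-\tau_0/\tau}-\frac{\rho\ln\rho}{2}+o(1),
\end{equation}
\emph{where $o(1)$ vanishes as $v\to\infty$.}

The proof is in Appendix~\ref{app:finite}. In the optimal protocol the upper copy discharges at an almost constant current, and the bitline stays $\ln[\Delta/(1-\tau_0/\tau)]+o(1)$ below it.

Equation~\eqref{eq:finite} confirms the numerical finding of Ref.~\cite{chen} that DRAM dissipates least when operated slowly, and it shows that the advantage is small. Running at twice the speed limit adds less than $\frac12k_\mathrm{B}T\ln2$ per carrier. The logarithmic scaling with $V_\mathrm{d}$ holds at every fixed $s>1$.

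\section{Other access devices}

The function $\Phi$ does not rely on the single-level description. Suppose that the access device moves carriers directly between bitline and capacitor, with positive rates $k_m^\pm(t)$ for $m\to m\pm1$. We assume local detailed balance,
\begin{equation}\label{eq:ldb}
k^-_{m+1}/k^+_m=e^{(m+1/2)/c-u_\mathrm{b}},
\end{equation}
and monotonicity,
\begin{equation}\label{eq:mono}
k^+_{m+1}\le k^+_m,\qquad k^-_{m+1}\ge k^-_m .
\end{equation}
In words, adding charge never makes it easier for a carrier to enter or harder for one to leave. The rates may otherwise depend on time arbitrarily, provided the mean number of hops is finite.

These conditions hold for any elastic conductor whose transmission $\mathcal{T}(E,t)$ is independent of the stored charge. For such a conductor
\begin{equation*}
k_m^+=\int dE\,\mathcal{T}f(u_\mathrm{b}-E)\big[1-f\big(\tfrac{m+1/2}{c}-E\big)\big],
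\end{equation*}
which decreases with $m$, and the reverse rate increases. Tunnel junctions and thermionic barriers are examples. So is the ideal subthreshold transistor of Ref.~\cite{freitas}, in which one of the two rates is independent of $m$.

\textbf{Result 4.} \emph{For any such device, a protocol that ends with $\av{m^2}\le2c$ for both bits has $\av{Q}\ge c\,\Phi(v)-O(\ln c)$. The constant in the remainder depends only on $v$.}

The proof is in Appendix~\ref{app:mono}. The underlying inequality can be saturated when one rate is independent of $m$. At the mean field level, the ideal subthreshold transistor is thus an optimal eraser within this class.

\section{Discussion}

We have determined the minimal heat of erasing a DRAM cell to leading order in its capacitance. The minimum is proportional to the number of stored carriers, so Landauer's bound remains out of reach. It is nevertheless much smaller than the charging energy at large supply voltage. Shimizu \textit{et al.} traced the failure of quasistatic erasure to an initial state that is out of equilibrium for every control setting \cite{shimizu1}. Our results agree with this conclusion and show that the size of the penalty is set by kinetics. Their single-electron experiments have already resolved an asymmetry between charging and discharging rates, which is the resource that the optimal protocol uses.

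Three limitations should be noted. First, the optimality statements are asymptotic in $c$. For a $10\,$fF cell at $v=40$, where $c\approx1600$, the remainder in Eq.~\eqref{eq:complete} is about $230$ and the leading term is of order $10^5$. For the values $c=10$ and $v=3,6$ simulated in Ref.~\cite{chen}, the remainder exceeds the leading term and the bound is uninformative. The regime of a few carriers \cite{shimizu2} is also outside our scope. Second, like Ref.~\cite{chen}, we do not count heat released in the drivers. Third, we have not treated SRAM, whose cross-coupled gates make the transistor energies depend on the stored bit.

Result 4 also indicates how a better cell would have to differ. It must violate Eq.~\eqref{eq:mono}, or have more internal structure than one level with fixed contacts. Finding the cheapest such element is a natural next problem.

\appendix

\section{Mean field theory}\label{app:mf}

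We use the standard martingale argument \cite{kurtz}. Let $Z=(2m+n)/2c$. Bitline hops change $2m+n$ at mean rate $f(a)-n$. Capacitor hops change it at mean rate $n-f(x)$. The occupancy cancels in the sum, and $Z$ has the exact drift
\begin{equation}\label{eq:drift}
\frac1{2c}\Big[f(a)-f\Big(Z+\frac{n-1}{2c}-E_\mathrm{A}\Big)\Big].
\end{equation}
Its jumps have size $1/2c$ and total rate at most 2. The martingale part of $Z$ therefore has variance at most $\tau/2c^2$.

Let the controls be fixed, piecewise $C^1$ functions of $\theta=t/c$ on a bounded interval. Since $f$ is Lipschitz, Gronwall's inequality gives $\av{(Z-u)^2}=O(1/c)$ uniformly in $\theta$, where
\begin{equation}\label{eq:ode}
\frac{du}{d\theta}=\frac12\big[f(a)-f(u-E_\mathrm{A})\big].
\end{equation}
The first law reads $Q=\int(n\,dE_\mathrm{A}-M\,du_\mathrm{b})-[\mathcal{E}]_0^\tau$. Dividing by $c$ and integrating by parts gives, for each bit,
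\begin{equation}
\av{Q}/c\to\int(u_\mathrm{b}-u)\,du .
\end{equation}
For two copies with $d\Delta/d\theta=-j/2$, the bit average of this limit is $\frac12\int(\sigma/j)\,|d\Delta|$.

\section{Static optimization}\label{app:static}

\emph{A two-copy inequality.} Take four positive rates with $k_0^+\ge k_1^+$ and $k_1^-\ge k_0^-$, where the subscript now labels the copy. Set $J_i=k_i^--k_i^+$, $A_i=\ln(k_i^-/k_i^+)$ and $R=J_1-J_0$. If $\Delta=A_1-A_0>0$, then $R>0$ and we claim
\begin{equation}\label{eq:twocopy}
J_0A_0+J_1A_1\ge g(\Delta)R ,
\end{equation}
with $g$ given by the closed form in Eq.~\eqref{eq:g}.

Let $\delta=A_1$. Exchanging $0\leftrightarrow1$ and $+\leftrightarrow-$ sends $\delta$ to $\Delta-\delta$, so we may assume $\delta\le\Delta/2$. If $\delta\le0$, then $-J_0\ge R$ and $-A_0\ge\Delta$, so the left side is at least $\Delta R$. Otherwise $y=-J_0/R$ lies in $(0,1)$, and
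\begin{gather}
\frac{J_0A_0+J_1A_1}{R}=\delta+y(\Delta-2\delta),\label{eq:cost}\\
\frac{y}{1-y}=\frac{k_0^+}{k_1^+}\,\frac{1-e^{\delta-\Delta}}{e^\delta-1}.
\end{gather}
Hence $y\ge y_0=(e^{-\delta}-e^{-\Delta})/(1-e^{-\Delta})$, with equality when $k_0^+=k_1^+$.

It remains to minimize $F(\delta)=\delta+y_0(\Delta-2\delta)$ on $[0,\Delta/2]$. This function is strictly convex, since $y_0'<0<y_0''$. It has $F'(0)<0$, $F'(\Delta/2)=\tanh(\Delta/4)>0$ and $F(\Delta/2)=\Delta/2$. The minimizer $\delta^*$ is therefore interior and smooth in $\Delta$, and the minimum is below $\Delta/2$. The condition $F'=0$ reads
\begin{equation}
e^\delta(1+e^{-\Delta})=2+\Delta-2\delta .
\end{equation}
With $z=1+\Delta/2-\delta$ this becomes $ze^z=e\cosh(\Delta/2)$. At this point $y_0=\frac12-\frac12(1-1/z)\coth(\Delta/2)$, and substitution gives Eq.~\eqref{eq:g}. This proves Eq.~\eqref{eq:twocopy}.

Since $F$ increases with $\Delta$ at fixed $\delta$, so does $g$. For $\Delta\ge1$, choosing $\delta=\ln\Delta$ and using $y_0\le e^{-\delta}$ gives $g\le1+\ln\Delta$. Together with $g\le\Delta/2$ on $[0,1]$, this yields $\Phi\le\frac12v\ln v+\frac18$. At small $\Delta$, $z=1+\Delta^2/16+O(\Delta^4)$ gives $g=\Delta/2-\Delta^3/128+O(\Delta^5)$.

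\emph{The single level.} Take $k_i^+=b(1-p_i)$ and $k_i^-=p_i(1-b)$, with $p_0=p_-$ and $p_1=p_+$. Then $R=j$ and $J_0A_0+J_1A_1=\sigma$, so $\sigma/j\ge g$. Moreover,
\begin{equation}\label{eq:y}
y=\frac{b}{p_+}\,\frac{1-e^{\delta-\Delta}}{1-e^{-\Delta}}=y_0\,\frac{1-b}{1-p_+}\le y_0(1+e^{a+\delta}).
\end{equation}
At $\delta=\delta^*$ it follows that
\begin{equation}\label{eq:attain}
\sigma/j\le(1+e^{a+\Delta/2})\,g(\Delta).
\end{equation}
Letting $a\to-\infty$ shows that $g$ is indeed the infimum $g_0$.

\emph{Large gaps.} Let $h(\lambda)=\inf_{0<p<1}[\lambda/p-\ln(1-p)]$. We claim that for fixed $\lambda$, as $\Delta\to\infty$,
\begin{equation}\label{eq:large}
g_\lambda(\Delta)\ge1+\ln\Delta+h(\lambda)-o(1).
\end{equation}
By particle-hole symmetry we may again take $\delta\le\Delta/2$. If $\delta\le0$ or $\delta\ge\sqrt\Delta$, then $\sigma/j\ge\sqrt\Delta$, which suffices. Otherwise put $\chi=b/p_+$ and $\Delta'=(\Delta-2\sqrt\Delta)(1-e^{-\Delta/2})$. Equations~\eqref{eq:cost} and \eqref{eq:y} give $\sigma/j\ge\delta+\chi\Delta'$. If $b\ge1/2$, this is at least $\Delta'/2$, which again suffices. If $b<1/2$, then $\ln(1-b)\ge-2\chi$, and so $\delta\ge-\ln\chi-2\chi-\ln(1-p_+)$. Using $j\le p_+$,
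\begin{align*}
\frac{\sigma+\lambda}{j}&\ge-\ln\chi+(\Delta'-2)\chi+h(\lambda)\\
&\ge1+\ln(\Delta'-2)+h(\lambda).
\end{align*}
This proves Eq.~\eqref{eq:large}. Since $h(0)=0$, it also shows that $g=1+\ln\Delta+o(1)$, which gives Eq.~\eqref{eq:scaling}.

\section{Lower bound for arbitrary protocols}\label{app:bound}

We couple the two bits monotonically \cite{lindvall} and write the heat as a sum over consecutive reservoir contacts. We then bound each term by the static cost plus potentials that cancel on average. The potentials are adapted from the duality argument for monotone transport in one dimension \cite{villani}.

\subsection{Potentials}

Let $L(x)=\ln(1+e^x)$. Let $S_2$ and $D$ be the binary entropy and relative entropy. For $\Delta\ge0$, set $\bar p=(p_++p_-)/2$ and $\Lambda(\xi)=L(\xi+\Delta/2)+L(\xi-\Delta/2)$, so that $\Lambda'=2\bar p$. We split $\sigma=H_1+H_2$, where
\begin{align}
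H_1(b,\xi)&=\sum_\pm D(b\|p_\pm)=\Lambda(\xi)-2b\xi-2S_2(b),\\
H_2(b,\xi)&=\sum_\pm D(p_\pm\|b).
\end{align}
We construct functions $\alpha(b;\Delta)$ and $\gamma(\xi;\Delta)$ such that, for all $b$ and $\xi$ and all $\Delta>0$,
\begin{align}
H_1&\ge\alpha+\gamma,\label{eq:pot1}\\
H_2&\ge g_\lambda(\Delta)\,j-\lambda-\alpha-\gamma .\label{eq:pot2}
\end{align}
They vanish at $\Delta=0$ and obey
\begin{equation}\label{eq:lip}
|\partial_\Delta\alpha|\le\tfrac12,\qquad|\partial_\Delta\gamma|\le1,\qquad|\partial_\xi\gamma|\le j .
\end{equation}

The derivative
\begin{equation}
\partial_b\sigma=2(\logit b-\xi)+\frac{2(b-\bar p)}{b(1-b)}
\end{equation}
is strictly increasing in $b$ and strictly decreasing in $\xi$. It is nonnegative at $\xi=\logit b-\Delta/2$ and nonpositive at $\xi=\logit b+\Delta/2$. Its zero $\xi=X(b;\Delta)$ is therefore a smooth increasing bijection from $(0,1)$ to $\mathbb{R}$, and the inverse $b_*(\xi)$ lies in $[p_-,p_+]$. Implicit differentiation gives
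\begin{equation}
|\partial_\Delta X|=\frac{|\partial_\Delta\bar p|}{b(1-b)+\partial_\xi\bar p}\le\frac12 ,
\end{equation}
because $|\partial_\Delta\bar p|\le\frac12\partial_\xi\bar p$. Define
\begin{align}
\alpha(b;\Delta)&=2\int_{1/2}^b[\logit b'-X(b';\Delta)]\,db',\\
\gamma(\xi;\Delta)&=H_1(b_*,\xi)-\alpha(b_*;\Delta).
\end{align}
The equation defining $X$ gives
\begin{align*}
\partial_b(H_1-\alpha)&=2[X(b)-\xi],\\
\partial_b(H_2+\alpha)&=\frac{2[\bar p(X(b))-\bar p(\xi)]}{b(1-b)} .
\end{align*}
Both expressions have the sign of $b-b_*(\xi)$, so both functions are minimized at $b_*$. The first fact is Eq.~\eqref{eq:pot1}. The second gives $H_2+\alpha+\gamma\ge\sigma(b_*,\xi)\ge g_\lambda j-\lambda$, which is Eq.~\eqref{eq:pot2}.

The bound on $\partial_\Delta\alpha$ follows from that on $\partial_\Delta X$. Since $b_*$ is a minimizer, $\partial_\xi\gamma=2(\bar p-b_*)$ and $\partial_\Delta\gamma=j/2-\partial_\Delta\alpha$. This completes Eq.~\eqref{eq:lip}. At $\Delta=0$ we have $X=\logit b$, so $\alpha=\gamma=0$. In particular, $|\alpha|\le\Delta/2$ and $|\gamma|\le\Delta$.

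We also record that $j=p_+(1-p_-)(1-e^{-\Delta})$. Consequently $|\partial_\xi\ln j|\le1$, and for $\Delta>0$ the quantity
\begin{equation}
w\equiv j\coth(\Delta/2)=p_+(1-p_-)+p_-(1-p_+)
\end{equation}
satisfies $j\le w\le1$ and $2\bar p(1-\bar p)\le w$. We set $w=0$ and $g_\lambda j=0$ when $\Delta=0$.

\subsection{Coupling}

The rates \eqref{eq:rates} can be realized as follows. Updates occur at the times of a Poisson process of rate 2. Update $k$ has a type $r_k$, which is $\sB$ (bitline) or $\sC$ (capacitor) according to an independent fair coin. It resets the occupancy to $n_k=\one\{U_k<f(x_k)\}$, with $U_k$ uniform on $[0,1]$ and $x_k$ given by Eq.~\eqref{eq:rates}. We use the same times, types and $U_k$ for both copies, and the initial states differ only by the shift $N$.

We condition on the $K$ update times. The control values $b_k$ and $E_{\mathrm{A},k}$ at these times are then fixed numbers. If $K=0$, the heat and the sum in Eq.~\eqref{eq:main} both vanish, so we assume $K\ge1$.

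Let $G_k$ be the gap after update $k$, and let $d_k=n_k^1-n_k^0$. Put $\eta=1/c$ and $\Delta_k=\eta G_k$. A $\sC$ update at step $k$ would use $x=\xi_k\pm\Delta_{k-1}/2$ for the two copies, where
\begin{equation}
\xi_k=\frac{M^0_{k-1}+M^1_{k-1}-1}{2c}-E_{\mathrm{A},k}.
\end{equation}
Write $j_k$, $w_k$ and $\gamma_k$ for the values of $j$, $w$ and $\gamma$ at $(\xi_k,\Delta_{k-1})$. They are determined before step $k$.

A $\sC$ update leaves $G$ unchanged. It gives $d_k=1$ with probability $j_k$, and $d_k=0$ otherwise. A $\sB$ update gives $d_k=0$ and $G_k=G_{k-1}-d_{k-1}$. Thus $G$ is nonincreasing and is absorbed at zero. It drops at step $k+1$ exactly when $(r_k,r_{k+1})=(\sC,\sB)$ and $d_k=1$. For any function $\varphi$, it follows that
\begin{equation}\label{eq:count}
\frac14\sum_{k=1}^{K-1}\av{\varphi(G_{k-1})j_k}=\Av{\sum_{G=G_K+1}^N\varphi(G)} .
\end{equation}
Take $\varphi=1$ and $\varphi=\coth(G/2c)\le1+2c/G$, and bound the terms with $k=K$ by 1. This gives
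\begin{equation}\label{eq:sums}
\begin{aligned}
\sum_{k=1}^K\av{j_k}&\le4N+1,\\
\sum_{k=1}^K\av{w_k}&\le4N+8c(1+\ln N)+1 .
\end{aligned}
\end{equation}

\subsection{Heat of consecutive updates}

Let $\ell(n|x)=L(x)-nx\ge0$. Update $k$ releases heat
\begin{equation*}
(n_k-n_{k-1})x_k=\ell(n_{k-1}|x_k)-\ell(n_k|x_k).
\end{equation*}
Let $\mathcal{F}_k$ contain the history before step $k$ together with $r_k$, but not $U_k$. Both $x_k$ and $G_k$ are determined by $\mathcal{F}_k$. Let $k_*$ be the first step with $G_k=0$, or $K$ if there is none.

Given $\mathcal{F}_{k_*}$, the state of a copy after step $k_*$ has entropy $S_2(f(x_{k_*}))$. This is also the conditional mean of $\ell(n_{k_*}|x_{k_*})$. By the second law, the mean heat released after step $k_*$ is at least this entropy minus the conditional entropy of the final state. Conditioning reduces entropy on average, so the latter may be replaced by the unconditioned final entropy of that copy. Regrouping the earlier heats and dropping $\ell(n_0|x_1)$, we obtain
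\begin{equation}\label{eq:regroup}
2\av{Q}+2S\ge\sum_{k=1}^{K-1}\av{Y_k\one\{G_k>0\}},
\end{equation}
where
\begin{equation}
Y_k=\sum_{i=0,1}\big[\ell(n_k^i|x_{k+1}^i)-\ell(n_k^i|x_k^i)\big].
\end{equation}
Here and below, the final average over the update times is understood. We now bound the mean $\bar Y_k$ of $Y_k$ given $\mathcal{F}_k$ and $r_{k+1}$, for $G_k>0$ and each pair of types.

For $\sB\sB$ and $\sC\sC$, the value $x_{k+1}$ does not depend on $n_k$. Then $\bar Y_k$ is a sum of relative entropies, and $\bar Y_k\ge0$.

For $\sC\sB$ we have $\bar Y_k=H_2(b_{k+1},\xi_k)$ at gap $\Delta_{k-1}$. By Eq.~\eqref{eq:pot2},
\begin{equation}\label{eq:CB}
\bar Y_k\ge g_\lambda(\Delta_{k-1})j_k-\lambda-\alpha(b_{k+1};\Delta_{k-1})-\gamma_k .
\end{equation}

For $\sB\sC$, the midpoint rule makes $\xi_{k+1}$ depend on the common occupancy $n_k$. It equals $\zeta_-$ if $n_k=0$ and $\zeta_+=\zeta_-+\eta$ if $n_k=1$, where $\zeta_-$ is determined by $\mathcal{F}_k$. At gap $\Delta_k$,
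\begin{align*}
\bar Y_k&=b_k[\Lambda(\zeta_+)-2\zeta_+]+(1-b_k)\Lambda(\zeta_-)-2S_2(b_k)\\
&=H_1(b_k,\xi')-[\Lambda(\xi')-\Lambda(\zeta_-)],
\end{align*}
with $\xi'=\zeta_-+\int_{\zeta_-}^{\zeta_+}(1-\bar p)\,d\xi\in[\zeta_-,\zeta_+]$. Since $\bar p$ is increasing and $|\partial_\xi\ln(1-\bar p)|\le1$, the last bracket is at most
\begin{equation*}
2\eta\,\bar p(\xi')[1-\bar p(\zeta_-)]\le\eta e^\eta w(\xi').
\end{equation*}
For either value of $n_k$ we have $|\xi'-\xi_{k+1}|\le\eta$. Hence $w(\xi')\le e^\eta w_{k+1}$ and $\gamma(\xi')\ge\gamma_{k+1}-\eta e^\eta j_{k+1}$. With Eq.~\eqref{eq:pot1}, for either value of $n_k$,
\begin{equation}\label{eq:BC}
\bar Y_k\ge\alpha(b_k;\Delta_k)+\gamma_{k+1}-2\eta e^{2\eta}w_{k+1}.
\end{equation}

When $G_k=0$, the right sides of Eqs.~\eqref{eq:CB} and \eqref{eq:BC} equal $-\lambda$ and $0$. Both therefore bound $\bar Y_k\one\{G_k>0\}$ in all cases.

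\subsection{Summation}

Let $\one_{\sB\sC}$ and $\one_{\sC\sB}$ indicate the types of steps $k$ and $k+1$. By Eq.~\eqref{eq:count}, the first two terms of Eq.~\eqref{eq:CB} contribute at least
\begin{equation}\label{eq:lead}
\Av{\sum_{G=G_K+1}^Ng_\lambda(G/c)}-\frac{\lambda K}{4}
\end{equation}
to Eq.~\eqref{eq:regroup}. Three remainders are left.

\emph{The $w$ terms.} We have $\av{\one_{\sB\sC}w_{k+1}}\le\av{w_{k+1}}/2$. By Eq.~\eqref{eq:sums}, these terms cost at most
\begin{equation}\label{eq:r1}
e^{2\eta}(4v+8\ln N+8+\eta).
\end{equation}

\emph{The $\alpha$ terms.} Let $\bar\alpha_k=\av{\alpha(b_k;\Delta_{k-1})}$ and $\nu_k=\av{G_{k-1}-G_k}$, so that $\sum_k\nu_k\le N$. By Eq.~\eqref{eq:lip},
\begin{align*}
\av{\one_{\sB\sC}\,\alpha(b_k;\Delta_k)}&\ge\tfrac14\bar\alpha_k-\tfrac14\eta\nu_k,\\
\av{\one_{\sC\sB}\,\alpha(b_{k+1};\Delta_{k-1})}&\le\tfrac14\bar\alpha_{k+1}+\tfrac18\eta\nu_k .
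\end{align*}
The difference telescopes, and $|\bar\alpha_k|\le v/2$. These terms cost at most
\begin{equation}\label{eq:r2}
v/4+3v/8 .
\end{equation}

\emph{The $\gamma$ terms.} We have $\av{\one_{\sC\sB}\gamma_k}=\av{\gamma_k}/4$. Let superscripts $\sB$ and $\sC$ denote the values obtained from the same past and the same $U_k$ under the two choices of $r_k$. Then
\begin{equation*}
\av{\one_{\sB\sC}\gamma_{k+1}}=\tfrac14\av{\gamma_{k+1}}+\tfrac18\av{\gamma^\sB_{k+1}-\gamma^\sC_{k+1}} .
\end{equation*}
The two choices give values of $\xi_{k+1}$ that differ by at most $\eta$, and gaps that differ by $\eta d_{k-1}$. Changing first $\xi$ and then $\Delta$, Eq.~\eqref{eq:lip} gives
\begin{equation*}
|\gamma^\sB_{k+1}-\gamma^\sC_{k+1}|\le\eta e^\eta j^\sC_{k+1}+\eta d_{k-1}.
\end{equation*}
Here $\av{j^\sC_{k+1}}\le2\av{j_{k+1}}$ and $\av{d_{k-1}}=2\nu_k$. The means $\av{\gamma_k}$ telescope and obey $|\av{\gamma_k}|\le v$. By Eq.~\eqref{eq:sums}, these terms cost at most
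\begin{equation}\label{eq:r3}
v/2+e^\eta(v+\eta/4)+v/4 .
\end{equation}

For $\eta\le1/10$, the sum of Eqs.~\eqref{eq:r1}--\eqref{eq:r3} is less than $8v+10\ln N+10$. We subtract this from Eq.~\eqref{eq:lead}, average over the update times using $\av{K}=2\tau$, and divide by 2. This proves Result 1.

\section{Complete erasure}\label{app:long}

\emph{Lower bound.} Set $\lambda=0$ in Eq.~\eqref{eq:main}. Since $g$ is increasing, $\sum_{G=1}^Ng(G/c)\ge2c\Phi(v)$. Since $g\le\Delta/2$, the omitted terms with $G\le G_\tau$ sum to at most $G_\tau^2/2c$. Completeness gives $\av{G_\tau^2}\le8c$, so their mean is at most 4.

An integer variable with variance at most $2c$ has entropy at most $\frac12\ln[2\pi e(2c+\frac1{12})]$ \cite{cover}. Adding $\ln2$ for the occupancy gives $S\le\frac12\ln c+\frac52$. Equation~\eqref{eq:complete} follows.

\emph{Upper bound.} Fix a wordline value $a<0$ and a small $\kappa>0$. The protocol has three stages.

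First, solve Eq.~\eqref{eq:ode} for both copies from $(u_0,u_1)=(0,v)$ with $u_\mathrm{b}=u_1-\delta^*(\Delta)$. Use the resulting function $u_\mathrm{b}(\theta)$ as the control. Because $u_0<u_\mathrm{b}<u_1$, it stays in $[0,v]$. The rate $j$ is a positive continuous function of $\Delta$, so the gap reaches $\kappa$ at a finite $\theta$. By Appendix~\ref{app:mf} and Eq.~\eqref{eq:attain}, the limiting heat per unit $c$ is at most $(1+e^{a+v/2})\Phi(v)$.

Second, lower the bitline to zero in at most $v/\kappa+1$ steps, each of size at most $\kappa$. After each step, wait until both mean field voltages are within $\kappa$ of the bitline. Each wait releases at most $2\kappa^2$ per unit $c$, for a total of at most $2\kappa(v+\kappa)$.

Third, hold $u_\mathrm{b}=a=0$. The drift \eqref{eq:drift} now points toward the origin, and the jumps and rates are bounded. The chain therefore relaxes, together with its second moment, to an equilibrium with $\av{M^2}=c+O(1)$. After a finite time the erasure is complete. No work is done in this stage and $\mathcal{E}\ge0$, so the heat is at most $c[\kappa^2/2+o(1)]$.

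Letting $c\to\infty$ and then $\kappa\to0$ gives
\begin{equation*}
\limsup_{c\to\infty}Q_{\min}/c\le(1+e^{a+v/2})\Phi(v).
\end{equation*}
Taking $a=-3v$ or $a\to-\infty$ completes the proof of Result 2.

\section{Finite operation times}\label{app:finite}

\emph{Speed limit.} The drift \eqref{eq:drift} is at least $-1/2c$, and the martingale part has variance $O(1/c)$. The upper copy thus ends above $v-s(1-\rho)v-o(1)$ with probability tending to one. For $s<1$ this exceeds the threshold, so $\liminf\epsilon\ge1/2$.

\emph{Lower bound.} Since $u_\mathrm{b}\ge0$, the drift \eqref{eq:drift} is nonnegative wherever $Z<0$. Applying the generator to $\min(Z,0)^2$ shows that its mean grows at a rate of at most $1/2c^2$. The lower copy therefore ends above $-o(1)$ in probability. The upper copy ends below threshold with probability at least $1-2\epsilon$. Hence $G_\tau/c\le\rho v+o(1)$ in probability.

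The number of hops is bounded by a Poisson variable of mean $2\tau=O(c)$, so $S=O(\ln c)$. Using $g_\lambda\ge0$, Eqs.~\eqref{eq:main} and \eqref{eq:large} give
\begin{multline*}
\liminf_{c\to\infty}\frac{\av{Q}}N\ge\frac1{2v}\int_{\rho v}^v(1+\ln\Delta)\,d\Delta\\
+\frac{1-\rho}2\,[h(\lambda)-\lambda s]-o(1),
\end{multline*}
where $o(1)$ now refers to $v\to\infty$. Choose $\lambda=1/[s(s-1)]$. The convex function defining $h$ is then minimized at $p=1/s$, so $h(\lambda)-\lambda s=\ln[s/(s-1)]$. The integral equals $v[(1-\rho)\ln v-\rho\ln\rho]$, and we obtain the right side of Eq.~\eqref{eq:finite}.

\emph{Upper bound.} Let $p=(1+v^{-1/2})/s$, which is below 1 for large $v$. Along the mean field trajectory, choose
\begin{equation*}
b=p/\Delta,\quad a=\logit b,\quad u_\mathrm{b}=u_1-\delta,
\end{equation*}
with $\delta=\logit p-\logit b$. Then $p_+=p$. As long as $\rho v/2\le\Delta\le v$,
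\begin{equation*}
\delta=\ln\Delta+\ln\frac s{s-1}+o(1),\qquad a=-\ln v+O(1).
\end{equation*}
For large $v$ the controls therefore lie in the range \eqref{eq:range}. Equation~\eqref{eq:ode} gives
\begin{equation*}
\frac{du_1}{d\theta}=-\frac p2\Big(1-\frac1\Delta\Big),\qquad0\le\frac{du_0}{d\theta}\le\frac p{2\Delta}.
\end{equation*}
At the final time $\theta=2s(1-\rho)v$, we find $u_0=O(1)$ and $u_1=\rho v-(1-\rho)\sqrt v+O(1)$. The gap thus stays above $\rho v/2$, and both copies end strictly below threshold. By Appendix~\ref{app:mf}, $\epsilon\to0$.

Equation~\eqref{eq:y} gives $y\le1/\Delta$, so $\sigma/j\le\delta+1$. Integrating $\sigma/2j$ over $\Delta$ from $\rho v-O(\sqrt v)$ to $v$ and dividing by $v$ reproduces the right side of Eq.~\eqref{eq:finite}. This proves Result 3.

\section{Monotone access devices}\label{app:mono}

At charge $m$, let $J=k_m^--k_m^+$ and $A=\ln(k_m^-/k_m^+)$. Equations~\eqref{eq:ldb} and \eqref{eq:mono} imply $|A-(m/c-u_\mathrm{b})|\le1/2c$. The mean heat rate in this state is therefore
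\begin{equation}\label{eq:qdot}
\begin{aligned}
\dot Q&=J\Big(\frac mc-u_\mathrm{b}\Big)-\frac{k_m^++k_m^-}{2c}\\
&\ge JA-\frac{\max(k_m^+,k_m^-)}c .
\end{aligned}
\end{equation}

We now label rates by the copy, as in Appendix~\ref{app:static}. Let the copies hop up together at rate $k_1^+$ and down together at rate $k_0^-$, with the excess rates acting on one copy alone. The gap $G=m^1-m^0$ then changes only by unit decrements, at rate $R=J_1-J_0$. Write $\sigma=J_0A_0+J_1A_1$ and $\Delta_G=(G-1)/c$. Since $A_1-A_0\ge\Delta_G$ and $g$ is increasing, Eq.~\eqref{eq:twocopy} gives $\sigma\ge g(\Delta_G)R$ for $G\ge2$.

One of $A_1$ and $-A_0$ is at least $\Delta_G/2$. By symmetry, suppose it is $A_1$. Then $k_1^+$ and $k_0^-$ are at most $k_1^-$, and $k_0^+\le k_1^-+R$. Also,
\begin{equation*}
k_1^-=\frac{J_1A_1}{A_1(1-e^{-A_1})}\le\sigma\Big(\frac4{\Delta_G^2}+\frac2{\Delta_G}\Big),
\end{equation*}
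where we used $1-e^{-A}\ge A/(1+A)$. Summing Eq.~\eqref{eq:qdot} over the copies gives
\begin{equation*}
\dot Q_0+\dot Q_1\ge(1-\omega)\sigma-\frac Rc,\quad\omega=\frac{8c}{(G-1)^2}+\frac4{G-1}.
\end{equation*}
For $G>G_*=\lceil5\sqrt c\,\rceil$ we have $\omega<1$. Using $g(\Delta_G)\le\Delta_G/2$,
\begin{equation}
\dot Q_0+\dot Q_1\ge\Big[g(\Delta_G)-\frac4{G-1}-\frac3c\Big]R .
\end{equation}

Take $c$ large enough that $N>G_*$. Integrate this inequality until $G$ reaches $G_*$ or the protocol ends, at which point the gap is $G'=\max(G_\tau,G_*)$. Since $R$ is the rate of decrements, the mean of the right side is the mean sum of the bracket over $G'<G\le N$. After this stopping time, the second law bounds the remaining heat of each copy below by minus its final entropy. Therefore
\begin{equation*}
2\av{Q}+2S\ge2c\,\Phi(v)-\frac v2-\frac{\av{G'^2}}{4c}-4(1+\ln N)-3v .
\end{equation*}
The final condition gives $\av{G'^2}\le8c+G_*^2=O(c)$ and $S=O(\ln c)$, as in Appendix~\ref{app:long}. This proves Result 4.

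\end{document}
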